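# Geometry effects on interacting quantum gases in confined space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we derive the boundary term of the grand potential for dilute interacting Bose and Fermi gases in three dimensions. The pair potential is any repulsive potential of finite range, hard spheres included, and the container is any bounded open set. We prove that, once the exact bulk term is subtracted, the grand potential agrees with that of the ideal gas up to a small multiple of the boundary area. No error proportional to the volume occurs. The result holds for fermions at every fugacity, down to zero temperature, and for bosons on both sides of the condensation point. Finally, we discuss its consequences for realistic systems.

## I. Introduction

The thermodynamic limit retains only the part of the grand potential that is proportional to the volume $V$. The shape of the container first enters through the next term. For ideal Bose and Fermi gases in a hard-walled box of surface area $S$, Dai and Xie [1] obtained

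$$
\ln\Xi=\frac{V}{\lambda^3}h_{5/2}(z)-\frac14\frac{S}{\lambda^2}h_2(z)+\cdots . \tag{1}
$$

Here $\lambda$ is the thermal wavelength, $z$ the fugacity and $h_\sigma$ the Bose–Einstein or Fermi–Dirac integral. The omitted terms come from edges and corners. Following Kac [2], they also proposed such a boundary term for irregular planar containers and tubes [3]. For ideal gases the two terms of Eq. (1) are now established in every Lipschitz container, by the work of Brown [4] and of Frank and Larson [5]. Complete expansions are known for special shapes [6].

Ref. [1] compares the boundary term with the leading interaction correction, calculating each in the absence of the other. In a large container the interaction correction is much the greater, since it is proportional to $V$. One must therefore ask whether the boundary term of Eq. (1) survives in an interacting gas.

The earlier results known to us answer this only in restricted regimes. Cluster expansions for Brownian paths give boundary corrections at small fugacity [7,8]. Deuchert and Seiringer [9] state a result for a hard-walled Bose gas in the Gross–Pitaevskii limit, where the box is comparable in size to the healing length. The theorems on degenerate dilute gases in the thermodynamic limit [10–12] have errors proportional to $V$, which hide any boundary term.

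In the present paper we prove that a degenerate dilute gas with $g$ spin states, in a large Lipschitz container, satisfies

$$
\ln\Xi=\frac{pV}{T}-\frac g4\frac{S}{\lambda^2}\,h_2(\hat z)\,\bigl[1+O(\varepsilon^\kappa)\bigr]. \tag{2}
$$

Here $p$ is the exact pressure of the interacting gas, and $\hat z=z$ for fermions while $\hat z=\min(z,1)$ for bosons. The parameter $\varepsilon$ is the range of the potential times the typical wave number, and $\kappa$ is $1/2$ or $1/4$. The proof uses no expansion in the fugacity or in the potential, and it does not require the value of $p$.

In Sec. II, we state the results. In Sec. III, we describe the method, which exchanges an interacting gas with an ideal gas near the wall. In Sec. IV, we bound the number of particles near the wall. In Sec. V, we prove the main theorems. In Sec. VI, we consider realistic systems, and Sec. VII contains the conclusions.

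## II. Interacting gases in confined space

We set $\hbar^2/2m=k_B=1$, so that $\lambda^2=4\pi/T$, and write $\beta=1/T$. The Hamiltonian is

$$
H=-\sum_i\Delta_i+\sum_{i<j}v(|x_i-x_j|), \tag{3}
$$

defined as a quadratic form with Dirichlet conditions on the boundary of a bounded open set $\Lambda\subset\mathbb R^3$. The potential is measurable, takes values in $[0,\infty]$, and vanishes beyond a distance $R$. Fermions have $g$ spin states. Bosons are spinless, and for them we assume a scattering length $a>0$. Where two signs appear, the upper one refers to bosons.

Put

$$
\Phi(\Lambda,\mu)=T\ln\Xi=T\ln\operatorname{Tr}e^{-\beta(H-\mu N)}.
$$

The pressure $p(\mu)$ is the limit of $\Phi/V$ along large cubes [13]. The same quantities for $v=0$ are $\Phi_0$ and $p_0$. Define

$$
k^2=T+\max(\mu,0),\qquad \varepsilon=kR,\qquad \ell^{-2}=\varepsilon k^2=Rk^3 . \tag{4}
$$

We consider two cases.

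* **Fermions.** The temperature $T>0$ and $\mu$ are arbitrary. We put $\mu_0=\mu$ and $\kappa=1/2$.
* **Bosons.** We assume $\mu\le M\varepsilon T$, with $M$ any fixed constant, and put $\mu_0=\min(\mu,-\ell^{-2})$. We take $\kappa=1/2$ if $\mu\le0$, and $\kappa=1/4$ if $\mu>0$.

For fermions, the constants $C$ and $\varepsilon_0$ below depend only on $g$. For bosons they depend only on $M$ and on the dimensionless potential $R^2v(R\,\cdot)$. In both cases $0\le\mu-\mu_0\le C\ell^{-2}$.

With $d(x)=\operatorname{dist}(x,\partial\Lambda)$, we measure the boundary by

$$
S_*=\sup_{0<r\le\ell}\frac{|\{x\in\mathbb R^3:d(x)<r\}|}{2r}. \tag{5}
$$

**Theorem 1.** *If $\varepsilon\le\varepsilon_0$, then for every bounded open set $\Lambda$ of volume $V$,*

$$
\Bigl|\bigl[\Phi(\Lambda,\mu)-p(\mu)V\bigr]-\bigl[\Phi_0(\Lambda,\mu_0)-p_0(\mu_0)V\bigr]\Bigr|\le C\varepsilon^\kappa k^4S_* . \tag{6}
$$

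**Theorem 2.** *Let $\varepsilon\le\varepsilon_0$, and let $\Lambda$ have a Lipschitz boundary of area $S$. Then*

$$
\limsup_{L\to\infty}\left|\frac{\Phi(L\Lambda,\mu)-p(\mu)L^3V}{L^2S}+\frac{gT}{4\lambda^2}h_2(\hat z)\right|\le C\varepsilon^\kappa k^4 . \tag{7}
$$

When $z=e^{\beta\mu}$ is bounded away from zero, $Th_2(\hat z)/\lambda^2$ is comparable to $k^4$. Eq. (7) is then the precise form of Eq. (2).

## III. The method for calculating the boundary term

### 1. Preliminaries

We place $\Lambda$ in a torus $\mathbb T$ whose side is a large multiple of $\ell$. The torus is taken as large as needed, and no constant depends on its size. For $Z\subset\mathbb T$, let $Z^r$ be its open $r$-neighborhood.

All partition functions below are finite. For bosons this follows by dividing $\mathbb T$ into Neumann cubes of side between $R$ and $2R$ and pairing the particles in each cube. One obtains

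$$
H\ge-\tfrac12\sum_i\Delta_i+c_0R^{-2}\bigl(N-|\mathbb T|/R^3\bigr)
$$

with $c_0>0$, and we use only chemical potentials much smaller than $R^{-2}$.

Let $\mathcal D$ be a closed subspace of $H^1(\mathbb T)$. We say that a state $\Gamma$ *lives on* $\mathcal D$ if three conditions hold: it commutes with the particle number, its mean particle number $N$ and kinetic energy $K$ are finite, and its wave functions belong to $\mathcal D$ in each variable. Its entropy $\mathcal S$ is then finite. We denote its density by $\rho_\Gamma$, and for a weight $0\le\chi\le1$ we set

$$
F_\chi(\Gamma)=T\mathcal S-K-W_\chi+\mu N,\qquad 
W_\chi=\Bigl\langle\sum_{i<j}\chi(x_i)\chi(x_j)\,v(|x_i-x_j|)\Bigr\rangle . \tag{8}
$$

By the Gibbs variational principle, $\Phi(G,\mu)$ is the maximum of $F_1$ over states living on $H_0^1(G)$.

Let $\Phi_0(\mathcal D,\mu)$ be the ideal-gas potential for the form $\int|\nabla f|^2$ on $\mathcal D$. The function $\phi(e)=\mp T\ln(1\mp e^{\beta(\mu-e)})$ is positive and convex. Jensen's inequality, applied to each eigenfunction, gives Berezin's bound [14]

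$$
\Phi_0(\mathcal D,\mu)\le\operatorname{Tr}P\phi(-\Delta_{\mathbb T}) \tag{9}
$$

for every orthogonal projection $P$ whose range contains $\mathcal D$.

In any open $G\subset\mathbb T$, the ideal gas at chemical potential $\mu_0$ has density and pair density

$$
\rho_0(x)\le Ck^3,\qquad \rho_0^{(2)}(x,y)\le Ck^6 . \tag{10}
$$

For bosons, expand the occupation function in heat kernels. For fermions, bound it by $\exp(1-e/k^2)$. In both cases the heat kernel of $G$ is bounded by that of $\mathbb T$. The second inequality follows from the first by Wick's theorem.

### 2. Exchanging two gases near a wall

Regard an interacting gas and an ideal gas as two internal states of one gas. A slowly varying rotation of the internal state exchanges them in a chosen region. It is unitary, so it costs no entropy.

The construction draws on localization in Fock space [15] and on the slow rotations of the Mermin–Wagner argument [16]. Close pairs are handled with a nearest-neighbor cutoff, in the spirit of Dyson [17].

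**Lemma 1.** *Let $\Gamma$ live on $\mathcal D$. Let $G_2$ and $G_A$ be open sets, $\mathcal D_B$ a closed subspace of $H^1(\mathbb T)$, and $\nu\ge\mu_0$. Let $\theta:\mathbb T\to[0,\pi/2]$ be Lipschitz with $|\nabla\theta|\le2/\ell$, and put $c=\cos\theta$, $s=\sin\theta$. Let $Z$ contain the points where $\nabla\theta\ne0$ and the points of $G_2$ where $\theta\ne0$. Assume:*

*(a) $\mathcal D$ is invariant under multiplication by Lipschitz functions that are constant outside $G_2^{2R}$;*

*(b) $cf-su\in H_0^1(G_A)$ and $sf+cu\in\mathcal D_B$ for all $f\in\mathcal D$ and $u\in H_0^1(G_2)$.*

*Then*

$$
\begin{aligned}
\Phi(G_A,\mu)+\Phi_0(\mathcal D_B,\nu)\ge{}&F_{c^2}(\Gamma)+\Phi_0(G_2,\mu_0)+(\nu-\mu)\int s^2\rho_\Gamma\\
&-C\ell^{-2}\int_{Z^{3R}}(\rho_\Gamma+k^3).
\end{aligned} \tag{11}
$$

*If $G_2\subset Z$ and $\mathcal D_B=H_0^1(G_B)$, the inequality also holds with $\Phi(G_B,\nu)$ in place of $\Phi_0(\mathcal D_B,\nu)$ and $F_1$ in place of $F_{c^2}$.*

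*Proof.* Give each particle an internal label $1$, $2$ or $3$. The Fock space is then the product of three Fock spaces, graded in the case of fermions. Start from the product of $\Gamma$ for label 1, the ideal Gibbs state in $G_2$ at $\mu_0$ for label 2, and the vacuum for label 3.

*a) Removing close pairs.* Let $r_i$ be the distance from $x_i$ to the nearest other particle, whatever its label. Define

$$
\alpha_i=\frac\pi2\left(1-\frac{\max\{r_i-R,\ \operatorname{dist}(x_i,Z)\}}{R}\right)_+ .
$$

Let $Y_i$ generate rotations of label 2 into label 3 for particle $i$, and let it annihilate label 1. The unitary $U=\exp\sum_i\alpha_iY_i$ commutes with permutations.

After $U$ is applied, label 1 still belongs to $\mathcal D$, by (a). Label 2 belongs to $H_0^1(G_2)$, and label 3 to $H_0^1(Z^{2R})$.

An initial wave function $\Psi$ has no label 3, whereas $Y_i\Psi$ has label 3 exactly at particle $i$. Thus $\nabla\Psi$ and the vectors $Y_i\Psi$ are pointwise mutually orthogonal, where $\nabla$ acts on all positions. It follows that

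$$
\|\nabla U\Psi\|^2=\|\nabla\Psi\|^2+\sum_i\bigl\||\nabla\alpha_i|\,Y_i\Psi\bigr\|^2 .
$$

Let $\mathcal N$ be the initial mean number of label-2 particles in $Z^R$ having a neighbor within $2R$. The kinetic energy increases by at most $CR^{-2}\mathcal N$, and at most $\mathcal N$ particles acquire label 3 on average. The initial state is a product, so Eqs. (10) and (4) give

$$
R^{-2}\mathcal N\le CRk^3\int_{Z^{3R}}(\rho_\Gamma+k^3)=C\ell^{-2}\int_{Z^{3R}}(\rho_\Gamma+k^3). \tag{12}
$$

*b) The exchange.* Apply to labels 1 and 2 the one-particle unitary $(f,u)\mapsto(cf-su,\ sf+cu)$, and call the new labels $A$ and $B$. By (b), their marginal states live on $H_0^1(G_A)$ and $\mathcal D_B$.

Before this rotation, the state commutes with the number of label-1 particles. All one-particle terms that convert label 1 into label 2, or conversely, therefore have zero expectation. This has two consequences.

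First, the kinetic energy increases by at most $\int|\nabla\theta|^2(\rho_\Gamma+\rho_0)$.

Second, the densities of $A$ and $B$ are $c^2\rho_\Gamma+s^2\rho'$ and $s^2\rho_\Gamma+c^2\rho'$, where $\rho'$ is the density of label 2 after step a). Let $N_0$ be the initial number of ideal particles. Since $\mu,\nu\ge\mu_0$ and $\mu_0\le R^{-2}$,

$$
\mu N_A+\nu N_B-R^{-2}N_3\ge\mu N(\Gamma)+\mu_0N_0+(\nu-\mu)\int s^2\rho_\Gamma-2R^{-2}\mathcal N .
$$

*c) The interaction.* Consider a particle that initially has label 2 and has a neighbor within $R$. If it lies in $Z$, then $\alpha_i=\pi/2$ and it receives label 3. Otherwise $\theta=0$ at its position and it receives label $B$.

Hence only pairs from $\Gamma$ contribute to the interaction energy of $A$, which equals $W_{c^2}(\Gamma)$. If $G_2\subset Z$, the interaction energy of $B$ likewise equals $W_{s^2}(\Gamma)$. We also have $W_{c^2}+W_{s^2}\le W_1$.

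*d) The variational principle.* By subadditivity, the sum of the three final entropies is at least the initial entropy. Apply the variational principle to $A$, $B$ and 3, with chemical potentials $\mu$, $\nu$ and $-R^{-2}$. Label 3 is treated as an ideal gas, and by Eq. (9),

$$
\Phi_0(Z^{2R},-R^{-2})\le Ck^5e^{-1/\varepsilon^2}|Z^{2R}|\le C\ell^{-2}k^3|Z^{2R}| .
$$

Adding the three inequalities and using Eq. (12) proves both assertions. ∎

As a first application, take $\Gamma$ to be the vacuum, $\mathcal D=\mathcal D_B=\{0\}$, $\theta=\pi/2$ and $G_A=G_2=Z=G$. For every open $G$ we obtain

$$
\Phi(G,\mu)\ge\Phi_0(G,\mu_0)-C\ell^{-2}k^3|G^{3R}| . \tag{13}
$$

## IV. The number of particles near the wall

To use Lemma 1 we need a local bound on the density of the interacting gas.

Divide $\mathbb T$ into cubic cells $Q_j$ of side $\ell$. Let $J$ be the set of cells meeting $\{d<8\ell\}$. A maximal $\ell$-separated subset of $\partial\Lambda$ gives disjoint balls of radius $\ell/2$ inside $\{d<\ell\}$. Consequently

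$$
|J|\le CS_*/\ell^2 . \tag{14}
$$

Call an open set $G\subset\mathbb T$ *admissible* if $\partial G\subset\{d\le R\}$. Put $\bar\rho=\varepsilon^{\kappa-1/2}k^3$, so that

$$
\bar\rho/\ell=\varepsilon^\kappa k^4 .
$$

For bosons, Theorem 1 at $\mu=0$ follows from the case $\mu<0$ by continuity. We leave out this value from now on.

**Lemma 2.** *The interacting Gibbs state $\Gamma$ in an admissible set $G$ satisfies*

$$
\int_{\{d<8\ell\}}\rho_\Gamma\le C\bar\rho\,\ell S_* . \tag{15}
$$

*For $G=\mathbb T$, its constant density $\rho$ satisfies $\rho\le C\bar\rho$.*

For bosons with $\mu<0$ this follows from the Feynman–Kac loop representation [18]. Repulsion and walls only reduce the weight of a loop through $x$. The density is therefore at most that of the ideal gas on $\mathbb T$ at the same $\mu$, which is at most $Ck^3$ on a large torus.

For the other cases, let $n_j=\int_{Q_j}\rho_\Gamma$. Let $Q'$ be the open cube of side $3\ell$ concentric with $Q_j$. Use the second assertion of Lemma 1 with

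$$
\theta=\frac\pi2\Bigl(1-\frac{\operatorname{dist}(x,Q_j)}{\ell}\Bigr)_+,\qquad G_A=G,\qquad G_2=G_B=G\cap Q',\qquad Z=Q' .
$$

The term $F_1(\Gamma)=\Phi(G,\mu)$ cancels. For $\nu>\mu$ we find

$$
(\nu-\mu)n_j\le\Phi(G_2,\nu)-\Phi_0(G_2,\mu_0)+C\ell^{-2}\Bigl(k^3\ell^3+\sum_{|i-j|\le2}n_i\Bigr). \tag{16}
$$

Distances between cell indices are taken in the maximum norm.

### 1. Fermi gases

Choose $\nu=\max(\mu,0)+k^2$. Since $v\ge0$, Eq. (9) gives $\Phi(G_2,\nu)\le Ck^5\ell^3$. Also $\Phi_0\ge0$. Hence

$$
n_j\le Ck^3\ell^3+C\varepsilon\sum_{|i-j|\le2}n_i . \tag{17}
$$

### 2. Bose gases with $\mu>0$

Choose $\nu=\varepsilon^{3/4}k^2$. For small $\varepsilon$ we have $\nu-\mu\ge\nu/2$, $|\mu_0|\le\nu$ and $T\le k^2\le2T$.

*a) The bulk pressure.* Let $f(\rho)$ and $f_0(\rho)$ be the interacting and ideal free energies per volume, and let $\rho_c=\zeta(3/2)/\lambda^3$. Theorem 1 of Seiringer [11] states that

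$$
f(\rho)\ge f_0(\rho)+4\pi a\bigl(2\rho^2-[\rho-\rho_c]_+^2\bigr)\bigl(1-C_1(a\rho^{1/3})^{\alpha}\bigr).
$$

Here $\alpha>0$, and $C_1$ is bounded as long as $T\rho^{-2/3}$ is bounded.

Now $f\ge f_0\ge-p_0(0)$ at all densities. For a sufficiently small constant $\eta>0$, the theorem therefore gives

$$
f(\rho)\ge-p_0(0)+2\pi a\rho^2\qquad\text{for }\rho_c\le\rho\le\rho_1:=\eta a^{-3}.
$$

For $\rho\ge\rho_1$, convexity and $f(0)=0$ give $f(\rho)/\rho\ge f(\rho_1)/\rho_1\ge\nu$ when $\varepsilon$ is small. Thus

$$
p(\nu)=\sup_\rho\,[\nu\rho-f(\rho)]\le p_0(0)+\nu\rho_c+\frac{\nu^2}{8\pi a}.
$$

Since $p_0(0)-p_0(\mu_0)\le\rho_c|\mu_0|$, we conclude that

$$
p(\nu)-p_0(\mu_0)\le C\varepsilon^{-1/4}\nu k^3 . \tag{18}
$$

*b) The local bound.* Let $G_3=\{x\in Q':\operatorname{dist}(x,G)>R\}$. Particles in $G_2$ do not interact with those in $G_3$. Hence

$$
\Phi(G_2,\nu)+\Phi(G_3,\nu)\le\Phi(Q',\nu)\le p(\nu)(3\ell+R)^3 .
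$$

The last step follows by filling a large cube with copies of $Q'$ separated by corridors of width $R$. Moreover, $\Phi(G_3,\nu)\ge\Phi(G_3,\mu)$, to which Eq. (13) applies.

It remains to bound the ideal-gas terms from below. At distance $r$ from a wall, the diagonal of the Dirichlet heat kernel is at least $(4\pi t)^{-3/2}(1-6e^{-r^2/3t})$. This follows by inscribing a cube and using the reflection principle. In the fugacity series for $\Phi_0$, the local deficit relative to $p_0(\mu_0)$ is therefore at most

$$
Ck^5\sum_{m\ge1}m^{-5/2}e^{-r^2T/3m}\le Ck^5(1+kr)^{-3}.
$$

Put $d'(x)=\min\{d(x),\operatorname{dist}(x,\partial Q')\}$. If $x\in Q'$ and $d'(x)>2R$, the ball of radius $d'(x)-2R$ around $x$ lies in $G_2$ or in $G_3$. Consequently

$$
\Phi_0(G_2,\mu_0)+\Phi_0(G_3,\mu_0)\ge p_0(\mu_0)|Q'|-Ck^4\ell^2-Ck^5I_j,\qquad I_j=\int_{Q'}\frac{dx}{(1+kd)^3}.
$$

For $G=\mathbb T$ the term $I_j$ can be omitted. Insert these bounds and Eq. (18) into Eq. (16), and divide by $\nu-\mu$. Using $k\ell=\varepsilon^{-1/2}$, we get

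$$
n_j\le C\bar\rho\,\ell^3+C\varepsilon^{-3/4}k^3I_j+C\varepsilon^{1/4}\sum_{|i-j|\le2}n_i . \tag{19}
$$

### 3. Summation over the boundary layer

On the full torus all $n_j$ equal $\rho\ell^3$. For small $\varepsilon$, Eqs. (17) and (19) then give $\rho\le C\bar\rho$.

For general $G$, multiply Eq. (17) or (19) by $w_j=2^{-\operatorname{dist}(j,J)}$ and sum over $j$. We have $w_j\le4w_i$ when $|i-j|\le2$. For small $\varepsilon$, the last term can thus be absorbed into the left side.

Furthermore, $\sum_jw_j\le C|J|$. By Eqs. (5) and (14),

$$
\sum_jw_jI_j\le C\int_{\{d<\ell\}}\frac{dx}{(1+kd)^3}+Ck^{-3}|J|\le\frac{CS_*}{k}.
$$

In the Bose case $\varepsilon^{-3/4}k^2=\bar\rho\,\ell$. In both cases we therefore obtain $\sum_{j\in J}n_j\le C\bar\rho\,\ell S_*$, which proves Lemma 2. ∎

## V. The boundary term in an arbitrary container

Define

$$
D(G)=\Phi(G,\mu)-\Phi_0(G,\mu_0),\qquad \delta=\frac{D(\mathbb T)}{|\mathbb T|},\qquad \mathcal E=\varepsilon^\kappa k^4S_* .
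$$

Convexity in $\mu$ and $v\ge0$ give $\delta\le(\mu-\mu_0)\rho$. Together with Eq. (13) and Lemma 2, this yields

$$
|\delta|\le C\ell^{-2}\bar\rho . \tag{20}
$$

We shall show that $|D(\Lambda)-\delta V|\le C\mathcal E$. Throughout this section, $\theta$ and $Z$ are

$$
\theta=\frac\pi2\min\{1,(7-d/\ell)_+\},\qquad Z=\{d<7\ell\}. \tag{21}
$$

### 1. Cutting a piece out of the homogeneous gas

A sharp spatial cut has infinite kinetic energy, and an ordinary smooth cutoff is not a projection. We use instead the smooth orthogonal projections of Coifman and Meyer [19].

In one dimension, near each grid point $y$, write

$$
\mathbf f(t)=(f(y+t),f(y-t)),\qquad 0<t<\ell/2 .
$$

Set

$$
\tau(t)=\frac\pi4\Bigl(1-\frac{2t}{\ell}\Bigr),\qquad \mathbf e_+=(\cos\tau,\sin\tau),\qquad \mathbf e_-=(-\sin\tau,\cos\tau).
$$

The projection belonging to a cell keeps the component of $\mathbf f$ along $\mathbf e_+$ at the left end of the cell. It keeps the component along $\mathbf e_-$ at the right end, and it is zero elsewhere. These projections are mutually orthogonal and sum to the identity. They preserve $H^1$, because the pieces match at $t=0$ and $t=\ell/2$.

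For $f=e^{iqx}$, the components $b_\pm=\mathbf e_\pm\cdot\mathbf f$ satisfy

$$
|b_+|^2+|b_-|^2=2,\qquad \sum_\pm|(b_\pm\mathbf e_\pm)'|^2=2q^2+4\tau'^2 .
$$

There is no term linear in $\tau'$, since its coefficient is the real part of an imaginary number. For a run of $m$ consecutive cells with two ends, the projected wave thus has squared norm $m\ell$ and kinetic energy $m\ell q^2+\pi^2/(2\ell)$.

In three dimensions, take tensor products $P_j$ of these projections. For a set $E$ of cells, let $P=\sum_{j\in E}P_j$, let $V_E=|E|\ell^3$, and let $n_E$ be the number of exposed faces. Applying the one-dimensional result row by row gives

$$
\|Pe^{iq\cdot x}\|^2=V_E,\qquad \|\nabla Pe^{iq\cdot x}\|^2=q^2V_E+\frac{\pi^2}{4}\ell\,n_E,\qquad |Pe^{iq\cdot x}|^2\le8 . \tag{22}
$$

The last bound holds because $P$ acts as an orthogonal projection on the values of a function at eight mirror points around a grid vertex.

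Let $\Gamma$ be the interacting Gibbs state on $\mathbb T$, and let $\Gamma_E$ be its restriction to the Fock space over $\operatorname{Ran}P$. It lives on $\mathcal D=H^1\cap\operatorname{Ran}P$. The one-particle density matrix of $\Gamma$ is diagonal in momentum, so Eq. (22) gives

$$
N(\Gamma_E)=\rho V_E,\qquad K(\Gamma_E)=\frac{V_E}{|\mathbb T|}K(\Gamma)+\frac{\pi^2}{4}\rho\,\ell\,n_E,\qquad \rho_{\Gamma_E}\le8\rho . \tag{23}
$$

For the entropy, regard the spaces $\operatorname{Ran}P_j$ as lattice sites and fix an ordering of them. The chain rule and strong subadditivity [20] give

$$
\mathcal S(\Gamma_E)\ge\sum_{j\in E}\mathcal S(j\mid\text{all earlier sites}).
$$

Average this inequality over the lattice translates of $E$, as in Shearer's argument [21]. The left side is unchanged, and each site occurs equally often on the right. Hence

$$
\mathcal S(\Gamma_E)\ge\frac{V_E}{|\mathbb T|}\,\mathcal S(\Gamma). \tag{24}
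$$

For the ideal gas, Eqs. (9) and (22) give

$$
\Phi_0(\mathcal D,\mu_0)\le\frac{V_E}{|\mathbb T|}\,\Phi_0(\mathbb T,\mu_0). \tag{25}
$$

### 2. The lower bound

Let $G$ be admissible, and let $E$ consist of the cells at distance less than $2\ell$ from $G$. Since $R/\ell=\varepsilon^{3/2}$ is small, the construction has the following properties.

* The projection $P$ acts as the identity on $G^{2R}$, and every function supported there belongs to $\operatorname{Ran}P$.
* Outside $G$, the functions in $\operatorname{Ran}P$ vanish wherever $d\ge6\ell$.
* We have $0\le V_E-|G|\le\ell^3|J|$ and $n_E\le6|J|$.

The first property gives hypothesis (a) of Lemma 1 with $G_2=G$. For $f\in\mathcal D$, the second property shows that $cf$ and $(1-s)f$ have compact support in $G$. Since $sf+cu=f-(1-s)f+cu$, hypothesis (b) holds with $G_A=G$ and $\mathcal D_B=\mathcal D$.

The weight $c^2$ sees only particles of $\Gamma_E$ inside $G$, where the pair densities of $\Gamma_E$ and $\Gamma$ coincide. Translation invariance then gives

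$$
W_{c^2}(\Gamma_E)\le\frac{V_E}{|\mathbb T|}W_1(\Gamma).
$$

Combining this with Eqs. (14), (23), (24) and Lemma 2, we find

$$
F_{c^2}(\Gamma_E)\ge\frac{V_E}{|\mathbb T|}\Phi(\mathbb T,\mu)-C\mathcal E .
$$

Now apply Lemma 1 to $\Gamma_E$, with $\nu=\mu_0$. Since $\mu-\mu_0\le C\ell^{-2}$ and $s$ vanishes outside $Z$, the last two terms of Eq. (11) are together at least

$$
-C\ell^{-2}\bar\rho\,\ell^3|J|\ge-C\mathcal E .
$$

By Eq. (25), we obtain $D(G)\ge\delta V_E-C\mathcal E$. Finally, Eq. (20) allows us to replace $V_E$ by $|G|$:

$$
D(G)\ge\delta|G|-C\mathcal E\qquad\text{for every admissible }G. \tag{26}
$$

### 3. The upper bound

Let $\Lambda'=\{x\in\mathbb T:\operatorname{dist}(x,\Lambda)>R\}$ and $G=\Lambda\cup\Lambda'$. These sets are admissible, as is $\Lambda$. The two parts of $G$ do not interact, so $D(G)=D(\Lambda)+D(\Lambda')$.

Apply Lemma 1 to the interacting Gibbs state in $G$, with

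$$
\mathcal D=\mathcal D_B=H_0^1(G),\qquad G_A=G_2=\mathbb T,\qquad \nu=\mu_0 .
$$

Hypothesis (b) holds because $c$ vanishes near the complement of $G$. Using $F_{c^2}\ge F_1$ and Lemma 2, we obtain

$$
\Phi(\mathbb T,\mu)+\Phi_0(G,\mu_0)\ge\Phi(G,\mu)+\Phi_0(\mathbb T,\mu_0)-C\mathcal E .
$$

That is, $D(\Lambda)+D(\Lambda')\le\delta|\mathbb T|+C\mathcal E$. Subtract Eq. (26) for $\Lambda'$. The corridor $\mathbb T\setminus G$ has volume at most $\ell^3|J|$, so Eq. (20) gives

$$
D(\Lambda)\le\delta V+C\mathcal E . \tag{27}
$$

By Eq. (20), $\delta$ converges along some sequence of growing tori, and this sequence does not depend on $\Lambda$. Eqs. (26) and (27) hold with the limiting value of $\delta$ for every $\Lambda$. Applying them to large cubes identifies that value as $p(\mu)-p_0(\mu_0)$. This proves Theorem 1. ∎

### 4. Lipschitz containers

Theorem 1.1 of Frank and Larson [5] states that, for a bounded Lipschitz set,

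$$
\operatorname{Tr}(\omega+\Delta_\Lambda)_+=\frac{V\omega^{5/2}}{15\pi^2}-\frac{S\omega^2}{32\pi}+o(\omega^2)\qquad(\omega\to\infty). \tag{28}
$$

In particular, the remainder is bounded by a $\Lambda$-dependent multiple of $\omega^2$ for all $\omega>0$.

At chemical potential $\mu_0$ we have

$$
\phi(e)=\int_0^\infty(\omega-e)_+\phi''(\omega)\,d\omega,\qquad \int_0^\infty\omega^2\phi''(\omega)\,d\omega=2T^2h_2(e^{\beta\mu_0}).
$$

Scaling and dominated convergence therefore give

$$
\lim_{L\to\infty}\frac{\Phi_0(L\Lambda,\mu_0)-p_0(\mu_0)L^3V}{L^2S}=-\frac{gT}{4\lambda^2}h_2(e^{\beta\mu_0}).
$$

For bosons, replacing $e^{\beta\mu_0}$ by $\hat z$ changes $h_2$ by $O(\varepsilon|\ln\varepsilon|)$, which is within the stated error. The Minkowski content of a Lipschitz boundary equals its area (see Sec. 2 of Ref. [5]), so $S_*(L\Lambda)/L^2\to S$. Theorem 2 now follows from Theorem 1. ∎

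## VI. Geometry effects in realistic systems

*1) Degenerate Fermi gases.* The constants for fermions do not depend on $T$. For $\mu=k_F^2>0$ and $k_FR<\varepsilon_0$, we may therefore let $T\to0$ in Eq. (6) at fixed $\Lambda$. The coefficient of $V$ is again identified by taking large cubes.

Let $\Omega$ be the lowest eigenvalue of $H-\mu N$. By Eq. (28), in a large Lipschitz container,

$$
\Omega=-pV+\frac{g\,k_F^4}{32\pi}\,S\,\Bigl[1+O\bigl(\sqrt{k_FR}\bigr)\Bigr]. \tag{29}
$$

For the ideal gas, this is the term responsible for the shift of the Fermi energy found in Ref. [1]. Eq. (29) requires no assumption that the ground state is a normal Fermi liquid.

*2) Bose gases below the transition temperature.* To leading order, the chemical potential in this regime is $\mu\simeq8\pi a(\rho+\rho_c)$ [11,12]. The hypothesis $\mu\le M\varepsilon T$, with $M$ arbitrary, thus accommodates any fixed ratio $T/T_c>0$. For $\mu>0$ the ideal grand canonical gas does not exist in large containers. The interacting gas does, and it satisfies

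$$
\ln\Xi=\frac{pV}{T}-\frac{\zeta(2)}{4}\frac{S}{\lambda^2}\Bigl[1+O\bigl((R/\lambda)^{1/4}\bigr)\Bigr]. \tag{30}
$$

The leading boundary term is independent of both the density and the interaction.

*3) Geometry effects and interactions.* The estimate in Ref. [1] shows that, in a Bose gas near the transition, the interaction correction exceeds the boundary term once the container is larger than about $\lambda^2/a$. Theorem 1 shows that this correction is contained in $pV$, up to a small fraction of the boundary term, however large the container is.

For two containers of equal volume, at the same $T$ and $\mu$, the unknown pressure cancels. Their grand potentials differ by the ideal-gas amount, up to $C\varepsilon^\kappa k^4$ times the sum of their values of $S_*$.

## VII. Discussions and conclusions

Sums over one-particle levels give the geometry effects of an ideal gas, but they are not available for an interacting gas. We have instead compared the two gases directly. Exchanging them in a layer of thickness $\ell$ costs about $\bar\rho/\ell$ per unit area, while the interior is treated exactly. The boundary term of Eq. (1) thereby extends to degenerate interacting gases in containers of arbitrary shape and size.

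The result has limits. We do not claim that the exponents $\kappa$ are optimal, and we do not calculate the first interaction correction to the boundary term. Eq. (7) bounds the upper and lower limits of the boundary coefficient without proving that they coincide. In large containers the edge and corner terms are smaller than our error. Attractive potentials, two-dimensional gases, and bosons at $T\to0$ with fixed density are not covered.

## References

[1] W.-S. Dai and M. Xie, Phys. Rev. E **70**, 016103 (2004); cond-mat/0408008.

[2] M. Kac, Amer. Math. Monthly **73**, 1 (1966).

[3] W.-S. Dai and M. Xie, Phys. Lett. A **311**, 340 (2003); quant-ph/0210066.

[4] R. M. Brown, Trans. Amer. Math. Soc. **339**, 889 (1993).

[5] R. L. Frank and S. Larson, J. Reine Angew. Math. **766**, 195 (2020); arXiv:1901.09771.

[6] A. Criner, G. Mårdby and J. Shapiro, *Asymptotics for Riesz means of integrable polygons*, arXiv:2611.29481.

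[7] N. Macris, Ph. A. Martin and J. V. Pulé, Ann. Inst. H. Poincaré Phys. Théor. **66**, 147 (1997).

[8] S. Poghosyan and H. Zessin, *The Kac problem for a gas of interacting Brownian loops*, SFB 701 preprint 06059, Bielefeld (2006); J. Math. Phys. **48**, 093301 (2007).

[9] A. Deuchert and R. Seiringer, Arch. Ration. Mech. Anal. **236**, 1217 (2020); arXiv:1901.11363.

[10] R. Seiringer, Commun. Math. Phys. **261**, 729 (2006).

[11] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008); math-ph/0608069.

[12] J. Yin, J. Stat. Phys. **141**, 683 (2010).

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[14] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972).

[15] C. Hainzl, M. Lewin and J. P. Solovej, Adv. Math. **221**, 488 (2009); A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[16] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

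[17] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[18] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).

[19] R. R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris Sér. I **312**, 259 (1991).

[20] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973); for even fermionic states, H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

[21] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory Ser. A **43**, 23 (1986).
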